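# Polynomial-time elimination of Lévy–Montague reflection at every level of induction and bounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pakhomov proved that $\mathsf{WKL}_0$ with the Lévy–Montague reflection scheme is $\Pi^1_1$-conservative over $\mathsf{RCA}_0$. His proof uses the 1-consistency of full second-order arithmetic. He asked whether there is a finitistic proof, and whether the speed-up is primitive recursive. We give a polynomial-time proof transformation, verifiable in elementary arithmetic. We also extend the theorem to $\mathrm I\Sigma^0_n$ and $\mathrm B\Sigma^0_n$ for every $n\ge1$, and to a strictly stronger scheme: *every* coded $\omega$-model of weak König's lemma containing one fixed set is an elementary submodel of the universe.

## 1. Introduction

Write $(U)_i$ for the $i$-th column of a set $U$, and $X\mathrel{\dot\in}U$ if $X$ is a column of $U$. Let $\varphi^U$ be $\varphi$ with its set quantifiers restricted to the columns of $U$. The reflection scheme $\mathsf{Rfn}$ consists of the sentences

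$$\forall\vec P\,\exists U\,\Big(\vec P\mathrel{\dot\in}U\wedge\forall\vec x\,\forall\vec X\mathrel{\dot\in}U\,\big(\varphi(\vec P,\vec x,\vec X)\leftrightarrow\varphi^U(\vec P,\vec x,\vec X)\big)\Big).$$

### Previous results

Harrington proved that $\mathsf{WKL}_0$ is $\Pi^1_1$-conservative over $\mathsf{RCA}_0$ [12, §IX.2]. Simpson and Smith [13] proved the analogue over $\mathsf{RCA}_0^*$, and Hájek [6] over the higher induction and bounding schemes. Hájek [6] and Avigad [1] gave polynomial proof transformations for Harrington's theorem. Simpson, Tanaka and Yamazaki [14] extended Harrington's theorem to sentences $\forall X\exists!Y\,\theta$ with $\theta$ arithmetical. None of these results includes reflection.

Fiori-Carones, Kołodziejczyk, Wong and Yokoyama [5] showed that in $\mathsf{WKL}_0^*$, every coded $\omega$-model of $\mathsf{WKL}_0^*$ in which $\Sigma^0_1$ induction *fails* is elementary.

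The best known conservation theorem for reflection is Pakhomov's [9]: $\mathsf{WKL}_0+\mathsf{Rfn}$ is $\Pi^1_1$-conservative over $\mathsf{RCA}_0$, and $\mathsf{WKL}_0^*+\mathsf{Rfn}$ over $\mathsf{RCA}_0^*$. His proof builds an $\omega_1$-tower of forcing extensions. He notes that its coding step also preserves $\Pi^0_2$ induction and full induction. He proves the conservation over $\mathsf{RCA}_0$ in $\mathsf{PRA}+1\text{-Con}(\mathsf Z_2)$, which bounds the speed-up only by a provably total function of that theory. His Problems 7.2 and 7.3 ask whether there is a finitistic proof and a primitive recursive bound.

### New results

Add a unary predicate $A$ to the first- and second-order languages, obtaining $L_1(A)$ and $L_2(A)$. We allow $A$ in all schemes, so in second-order theories it defines a set.

Let $\Gamma$ be $\mathrm I\Sigma_n$ or $\mathrm B\Sigma_n$, with $n\ge1$. In second-order theories, $\Gamma$ allows set parameters. Thus $\mathsf{RCA}_0^*+\mathrm B\Sigma_1=\mathsf{RCA}_0^*$ and $\mathsf{RCA}_0^*+\mathrm I\Sigma_1=\mathsf{RCA}_0$. Let $\Gamma(A)$ be the first-order theory consisting of elementary arithmetic $\mathsf{EA}$ and $\Gamma$, with both schemes extended to $L_1(A)$.

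Let $\mathrm{Mod}(U)$ be the arithmetical formula "$U$ codes an $\omega$-model of $\mathsf{WKL}_0^*$ and $A\mathrel{\dot\in}U$". Let $[e]$ be the $e$-th $\Pi^0_1(A)$ class. We consider two schemes, *elementarity* and *locality*. In both, $\varphi$ is any $L_2(A)$ formula with all free variables shown.

$$\mathrm{Mod}(U)\wedge\vec X\mathrel{\dot\in}U\ \to\ \big(\varphi(\vec x,\vec X)\leftrightarrow\varphi^U(\vec x,\vec X)\big)\tag{El}$$

$$\varphi(\vec x,X)\ \to\ \exists e\,\big(X\in[e]\wedge\forall Y\in[e]\ \varphi(\vec x,Y)\big)\tag{Loc}$$

Over $\mathsf{WKL}_0^*$ we have $\mathsf{Loc}\Rightarrow\mathsf{El}\Rightarrow\mathsf{Rfn}$ (Lemma 3.1). The scheme $\mathsf{El}$ provides a single model that reflects all formulas. It is strictly stronger than $\mathsf{Rfn}$. Indeed, the full standard model satisfies $\mathsf{Rfn}$, but for every $A$ it contains a coded Scott set that includes $A$ and omits $A'$.

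**Theorem 1.** *Let $\Gamma$ be $\mathrm I\Sigma_n$ or $\mathrm B\Sigma_n$, where $n\ge1$. There are polynomial-time algorithms that convert*

1. *any proof of an $L_1(A)$ sentence in $\mathsf{WKL}_0^*+\Gamma+\mathsf{El}$ into a proof of it in $\Gamma(A)$;*
2. *any proof of a $\Pi^1_1$ sentence in $\mathsf{WKL}_0^*+\Gamma+\mathsf{Rfn}$ into a proof of it in $\mathsf{RCA}_0^*+\Gamma$.*

*Their correctness is provable in $\mathsf{EA}$.*

**Theorem 2.** *Let $\Gamma$ be $\mathrm B\Sigma_1$ or $\mathrm I\Sigma_n$, where $n\ge1$, and let $T=\mathsf{WKL}_0^*+\Gamma+\mathsf{Loc}$.*

1. *Theorem 1(1) holds for the stronger theory $T$.*
2. *Every $T$-proof of an $L_2$ sentence $\forall X\exists!Y\,\theta$, with $\theta$ arithmetical, can be converted in polynomial time into a proof of it in $\mathsf{RCA}_0^*+\Gamma$.*
3. *In $T$, every formula is equivalent to an arithmetical $L_2(A)$ formula.*

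The case $\Gamma=\mathrm I\Sigma_1$ of Theorem 1 solves Problems 7.2 and 7.3 of [9]. The case $\Gamma=\mathrm B\Sigma_2$ adds the infinite pigeonhole principle. Composing it with the finitary reductions of $\mathrm B\Sigma_2$ to $\mathrm I\Sigma_1$ [3] and of $\mathrm I\Sigma_1$ to $\mathsf{PRA}$ [10] for $\Pi_2$ sentences gives:

**Corollary 3.** *$\mathsf{PRA}$ proves that $\mathsf{WKL}_0+\mathrm B\Sigma^0_2+\mathsf{Rfn}$ is $\Pi^0_2$-conservative over $\mathsf{PRA}$.*

Section 6 gives a negative answer to the remaining question of [9], Problem 5.16.

### Methods

Section 4 forces $\mathsf{Loc}$ using $\Pi^0_1$ classes, as introduced by Jockusch and Soare [7]. The use of homogeneity of this forcing goes back to [14], and its treatment as a proof transformation to [1, 8].

The higher bounding schemes need a second construction, given in Section 5. As in [2, 5], we regard the $\Delta_{n+1}$-definable sets as a model of $\mathsf{RCA}_0^*$. In an extension of that model we choose a Scott set by the minimization argument behind the low-for-$\Omega$ basis theorem [4]. A covering argument then shows that this Scott set satisfies $\mathsf{El}$. We do not claim Theorem 2 for $\mathrm B\Sigma_n$ with $n\ge2$.

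## 2. Preliminaries

The language includes exponentiation. Set equality is defined extensionally. The primitive logical symbols are $\neg,\wedge,\forall$. "Finite" means coded by a number, "$X$-computable" means $\Delta_1(X)$, and number parameters are always allowed. The theory $\mathsf{RCA}_0^*$ consists of the basic axioms, $\Delta^0_0$ induction and $\Delta^0_1$ comprehension. It proves $\mathrm B\Sigma^0_1$ [13]. We use the following standard facts.

**Compactness.** $\mathsf{WKL}_0^*$ is axiomatized by the basic axioms, $\Delta^0_0$ induction and the scheme

$$\forall b\ \exists\text{ finite }F\ \forall y<b\ \theta(y,F)\ \to\ \exists Y\,\forall y\ \theta(y,Y),\tag{Cpt}$$

where $\theta$ is bounded and may have parameters. Indeed, (Cpt) is weak König's lemma applied to the tree of finite approximations. Conversely, it directly gives paths through trees and $\Sigma^0_1$ separation, hence $\Delta^0_1$ comprehension.

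The premise of (Cpt) is arithmetical. So a coded $\omega$-model of $\mathsf{WKL}_0^*$ contains a member of every nonempty $\Pi^0_1$ class whose parameters it contains.

**Coded models** [5, Lemma 3.2]. $\mathsf{RCA}_0^*$ proves that for every $X$ there is an infinite $X$-computable binary tree all of whose paths code $\omega$-models of $\mathsf{WKL}_0^*$ containing $X$.

**Jumps** (see [5, §1]). In a model of $\mathrm B\Sigma_{n+1}(A)$, the $\Delta_{n+1}(A)$-definable sets form a model of $\mathsf{RCA}_0^*$ containing $A,A',\dots,A^{(n)}$. In $\mathsf{RCA}_0^*$, if the jumps up to $B^{(n)}$ exist as sets, then every $\Sigma_{n+1}(B)$ formula is equivalent to a $\Sigma_1(B^{(n)})$ formula. Hence $\mathrm B\Sigma_{n+1}(B)$ and $\mathrm I\Sigma_n(B)$ hold.

**Proof length.** Proofs are Hilbert-style sequences of formulas, measured in symbols. Call a scheme *feasibly provable* if proofs of its instances can be constructed in polynomial time.

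For fixed $\Gamma$, the theories $\Gamma(A)$ and $\mathsf{WKL}_0^*+\Gamma$ are finitely axiomatizable by means of universal formulas. Their original schemes are feasibly provable from these axioms, by the usual proofs of the Tarski biconditionals [11]. We therefore treat these theories as finite. Any single theorem contributes only a constant to the length of a proof.

Where feasibility matters, our inductions on formulas have the following form. Each step fills a fixed proof template with the current subformula and its variables, and cites earlier steps and finitely many fixed theorems. Our translations mention each immediate subformula once. Such an induction is a polynomial-time construction, and $\mathsf{EA}$ verifies that its output is a proof.

## 3. Locality, elementarity and reflection

Let $\mathsf{El}_1$ be the scheme

$$\mathrm{Mod}(U)\wedge\vec X\mathrel{\dot\in}U\wedge\exists Y\,\psi(\vec x,\vec X,Y)\ \to\ \exists Y\mathrel{\dot\in}U\ \psi(\vec x,\vec X,Y)$$

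for arithmetical $L_2(A)$ formulas $\psi$. By taking joins, we may assume when convenient that $\vec X$ is a single set.

**Lemma 3.1.** *Over $\mathsf{WKL}_0^*$, each scheme in the list $\mathsf{Loc},\ \mathsf{El}_1,\ \mathsf{El},\ \mathsf{Rfn}$ feasibly proves the next.*

*Proof.* **$\mathsf{Loc}\Rightarrow\mathsf{El}_1$.** Suppose $\mathrm{Mod}(U)$, $X\mathrel{\dot\in}U$ and $\psi(\vec x,X,Y)$. By $\mathsf{Loc}$, the set $X\oplus Y$ lies in a class $[e]$ all of whose members $X_1\oplus Y_1$ satisfy $\psi(\vec x,X_1,Y_1)$. The class $\{Y_1:X\oplus Y_1\in[e]\}$ is nonempty and $\Pi^0_1(X\oplus A)$. So it has a member in $U$.

**$\mathsf{El}_1\Rightarrow\mathsf{El}$.** This is a form of Robinson's test. We use induction on $\varphi$, for all $U$ simultaneously. Only set quantifiers need attention. It suffices to show that if $\mathrm{Mod}(U)$, $\vec X\mathrel{\dot\in}U$ and $\exists Y\,\psi(\vec x,\vec X,Y)$, then $(\exists Y\,\psi)^U$.

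Choose $V$ with $\mathrm{Mod}(V)$ that contains $\vec X$ and a witness $Y$. By the induction hypothesis,

$$\mathrm{Mod}(V)\wedge\vec X\mathrel{\dot\in}V\wedge(\exists Y\,\psi)^V.$$

This formula is arithmetical. By $\mathsf{El}_1$, some $V_1\mathrel{\dot\in}U$ satisfies it. Take $Y_1\mathrel{\dot\in}V_1$ with $\psi^{V_1}(\vec x,\vec X,Y_1)$. Then $Y_1\mathrel{\dot\in}U$ by comprehension in $U$. The induction hypothesis for $V_1$ gives $\psi(\vec x,\vec X,Y_1)$, and the hypothesis for $U$ then gives $\psi^U(\vec x,\vec X,Y_1)$.

**$\mathsf{El}\Rightarrow\mathsf{Rfn}$.** Take a coded model of $\mathsf{WKL}_0^*$ containing $A$ and $\vec P$. ∎

## 4. Forcing locality

We work in the first-order theory $\mathrm B\Sigma_1(A)$ unless stated otherwise.

### 4.1 The forcing relation

Consider propositional formulas built from $\top$, $\bot$ and atoms $g_{i,m}$. The atom $g_{i,m}$ will mean that $m$ belongs to the $i$-th generic set $G_i$. Let $\mathrm{Prop}_k$ be the class of formulas whose atoms all have $i<k$. For $\alpha\in\mathrm{Prop}_k$ and a sequence $\vec i=(i_0,\dots,i_{k-1})$, let $\alpha[\vec i\,]$ result from replacing each $g_{l,m}$ by $g_{i_l,m}$. The entries of $\vec i$ need not be distinct. Truth tables and substitutions are available in $\mathsf{EA}$.

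Let $W_e$ be the $e$-th $\Sigma_1(A)$ class of numbers. A *theory* is a class $W_e\cap\mathrm{Prop}_k$, coded by the pair $(e,k)$. Thus every $\Sigma_1(A)$ class of formulas that mentions boundedly many columns is a theory.

Write $p\vdash\alpha$ if some finite subset of $p$ tautologically implies $\alpha$. This relation is $\Sigma_1(A)$. By $\mathrm B\Sigma_1(A)$, the consequences of $p$ are closed under finite conjunctions.

A *condition* is a theory $p$ with $p\nvdash\bot$. Put $q\le p$ if $q\vdash\alpha$ for every $\alpha\in p$. This is a $\Pi_2(A)$ preorder. The letters $p,q$ range over conditions from now on.

Number variables keep their meaning, and set variables range over the names $G_i$. Define:

- $p\Vdash\theta$ iff $\theta$, for atomic $\theta$ in $L_1(A)$;
- $p\Vdash t\in G_i$ iff $p\vdash g_{i,t}$;
- $p\Vdash\varphi\wedge\psi$ iff $p\Vdash\varphi$ and $p\Vdash\psi$;
- $p\Vdash\neg\varphi$ iff no $q\le p$ forces $\varphi$;
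- $p\Vdash\forall x\,\varphi(x)$ iff $p\Vdash\varphi(x)$ for every $x$;
- $p\Vdash\forall X\,\varphi(X)$ iff $p\Vdash\varphi(G_i)$ for every $i$.

For each $\varphi$, the statement $p\Vdash\varphi$ is an $L_1(A)$ formula.

These are the clauses of Kripke semantics with constant domains. Forcing of atoms is preserved under extension. It is also stable under double negation: if $p\nvdash g_{i,m}$, then $p\cup\{\neg g_{i,m}\}$ is a condition. Induction on formulas extends both properties to all formulas, so forcing is sound for classical logic. As usual:

- $p\Vdash\varphi\to\psi$ iff every $q\le p$ that forces $\varphi$ forces $\psi$;
- $p\Vdash\exists v\,\varphi$ iff every $q\le p$ has an extension forcing an instance of $\varphi$;
- for $\varphi$ in $L_1(A)$, we have $p\Vdash\varphi$ iff $\varphi$.

These schemes and the forcing of the logical axioms are feasibly provable by inductions of the form described in Section 2; see also [1, §10] and [8, §1].

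### 4.2 The base axioms

For a bounded formula $\theta$ with numbers and names as parameters, let $\|\theta\|$ be its propositional translation. It is obtained by expanding the bounded quantifiers, evaluating the $L_1(A)$ atoms, and replacing $m\in G_i$ by $g_{i,m}$. For fixed $\theta$, this operation is elementary in $A$. We have

$$p\Vdash\theta\iff p\vdash\|\theta\|.\tag{1}$$

This follows by induction on $\theta$. For negation, $p\nvdash\neg\alpha$ holds exactly when $p\cup\{\alpha\}$ is a condition. For a bounded universal quantifier, use closure under finite conjunctions.

For bounded $\theta$ we also have

$$p\Vdash\exists y\,\theta(y)\iff\exists b\ \ p\vdash\|\exists y<b\ \theta(y)\|.\tag{2}$$

The implication from right to left follows from (1). If the right side fails, then $p\cup\{\neg\|\theta(y)\|:y\in\mathbb N\}$ is consistent, and it forces $\forall y\,\neg\theta(y)$.

**Lemma 4.1.** *Every condition forces $\mathsf{WKL}_0^*$. If $\mathrm I\Sigma_n(A)$ holds, every condition also forces $\mathrm I\Sigma^0_n$.*

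*Proof.* The basic axioms are forced because they lie in $L_1(A)$.

Let $\theta$ be bounded, and suppose $p$ forces $\theta(0)$ and $\forall x\,(\theta(x)\to\theta(x+1))$. By (1), for each $a$,

$$p\vdash\|\theta(0)\|\wedge\bigwedge_{x<a}\big(\|\theta(x)\|\to\|\theta(x+1)\|\big).$$

This formula tautologically implies $\|\theta(a)\|$. So $\Delta^0_0$ induction is forced.

Suppose $p$ forces the premise of (Cpt). Choose $j$ beyond the columns of $p$ and the names in $\theta$, and put

$$q=p\cup\{\|\theta(y,G_j)\|:y\in\mathbb N\}.$$

Suppose $q$ is inconsistent. Then $p\vdash\neg\|\forall y<b\ \theta(y,G_j)\|$ for some $b$. Column $j$ does not occur in $p$, so we may substitute any truth values for its atoms. This gives $p\vdash\neg\|\forall y<b\ \theta(y,F)\|$ for every finite $F$, contradicting the premise. Hence $q$ is a condition, and it forces $\forall y\,\theta(y,G_j)$. The same argument applies to every extension of $p$, so (Cpt) is forced.

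For the second assertion we compute the complexity of forcing, as in iterated jump control (compare [15]). By (2), forcing a $\Sigma^0_1$ formula is $\Sigma_1(A)$, and forcing a $\Pi^0_2$ formula is $\Pi_2(A)$. Suppose $m\ge2$ and forcing a $\Pi^0_m$ formula $\psi$ is $\Pi_m(A)$. Then

$$p\Vdash\forall x\,\neg\psi\iff\forall x\,\forall q\,\big(q\text{ is a condition}\wedge q\le p\to q\nVdash\psi\big),$$

which is $\Pi_{m+1}(A)$. So forcing a $\Pi^0_m$ formula is $\Pi_m(A)$ for all $m\ge2$.

Now let $\varphi$ be $\Sigma^0_1$ if $n=1$, and $\Pi^0_n$ if $n\ge2$. If $p$ forces the premises of induction for $\varphi$, apply $\mathrm I\Sigma_n(A)$ to the formula $p\Vdash\varphi(x)$. Since $\Sigma_n$ and $\Pi_n$ induction are equivalent, this proves the lemma. ∎

### 4.3 Transfer

For sequences $\vec i,\vec j$ of the same length $k$, write $(p,\vec i\,)\rhd(q,\vec j\,)$ if

$$\forall\alpha\in\mathrm{Prop}_k\ \big(p\vdash\alpha[\vec i\,]\ \to\ q\vdash\alpha[\vec j\,]\big).$$

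The next lemma is a single theorem of $\mathrm B\Sigma_1(A)$, with $k$ an internal variable.

**Lemma 4.2.** *Suppose $(p,\vec i\,)\rhd(q,\vec j\,)$.*

*(a) For every $q_1\le q$ there is $p_1\le p$ with $(q_1,\vec j\,)\rhd(p_1,\vec i\,)$.*

*(b) There is $u$ such that $(p,\vec i\,u)\rhd(q,\vec j\,v)$ for every $v$.*

*Proof.* (a) Put

$$p_1=p\cup\{\alpha[\vec i\,]:\alpha\in\mathrm{Prop}_k,\ q_1\vdash\alpha[\vec j\,]\}.$$

This is a theory, and we need only check consistency. If it were inconsistent, $\mathrm B\Sigma_1(A)$ would let us conjoin the finitely many formulas used. We would get one $\alpha$ with $q_1\vdash\alpha[\vec j\,]$ and $p\vdash\neg\alpha[\vec i\,]$. The hypothesis gives $q\vdash\neg\alpha[\vec j\,]$, contradicting the consistency of $q_1$.

(b) Choose $u$ beyond $\vec i$ and the columns of $p$. Suppose $\alpha\in\mathrm{Prop}_{k+1}$ and $p\vdash\alpha[\vec i\,u]$. Let $\beta\in\mathrm{Prop}_k$ be the conjunction of all formulas obtained from $\alpha$ by substituting truth values for its atoms in column $k$. The choice of $u$ gives $p\vdash\beta[\vec i\,]$, so $q\vdash\beta[\vec j\,]$. Since $\beta\to\alpha$ is a tautology, $q\vdash\alpha[\vec j\,v]$ for every $v$. ∎

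**Lemma 4.3.** *The following scheme is feasibly provable, where all free variables of $\varphi$ are shown:*

$$(p,\vec i\,)\rhd(q,\vec j\,)\ \wedge\ p\Vdash\varphi(\vec x,G_{\vec i})\ \to\ q\Vdash\varphi(\vec x,G_{\vec j}).$$

*Proof.* Use induction on $\varphi$, with the conditions and parameters universally quantified. Atoms are immediate. Conjunctions and number quantifiers follow directly from the induction hypothesis.

Suppose $p\Vdash\neg\psi(G_{\vec i})$, but some $q_1\le q$ forces $\psi(G_{\vec j})$. Take $p_1\le p$ from Lemma 4.2(a). The induction hypothesis gives $p_1\Vdash\psi(G_{\vec i})$, a contradiction.

Suppose $p\Vdash\forall Y\,\psi(G_{\vec i},Y)$. Take $u$ from Lemma 4.2(b). Then $p\Vdash\psi(G_{\vec i},G_u)$. The induction hypothesis gives $q\Vdash\psi(G_{\vec j},G_v)$ for every $v$.

There is one step for each subformula, and each step is a fixed template using Lemma 4.2. ∎

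We now fix the indexing of $\Pi^0_1(A)$ classes. Let $X\in[e]$ mean that every formula in $W_e\cap\mathrm{Prop}_1$ is true when $g_{0,m}$ is read as $m\in X$. By propositional translation, every $\Pi^0_1(A)$ class has this form. Applying (1) to the finite stages of $W_e$ gives

$$q\Vdash G_j\in[e]\iff\forall\alpha\in W_e\cap\mathrm{Prop}_1\ \ q\vdash\alpha[j].\tag{3}$$

**Lemma 4.4.** *It is feasibly provable that every condition forces each instance of $\mathsf{Loc}$.*

*Proof.* Suppose $p\Vdash\varphi(\vec x,G_i)$. Choose $e$ with

$$W_e=\{\alpha\in\mathrm{Prop}_1:p\vdash\alpha[i]\}.$$

By (3), $p\Vdash G_i\in[e]$. If $q\Vdash G_j\in[e]$, then (3) gives $(p,i)\rhd(q,j)$. Lemma 4.3 then gives $q\Vdash\varphi(\vec x,G_j)$. Hence $p\Vdash\forall Y\in[e]\ \varphi(\vec x,Y)$. ∎

### 4.4 Proof of Theorem 2

**Part 1.** Take a $T$-proof of an $L_1(A)$ sentence $\chi$. Replace each line by the statement that every condition forces its universal closure.

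The finitely many axioms of $\mathsf{WKL}_0^*+\Gamma$ translate to fixed theorems of $\Gamma(A)$, by Lemma 4.1. Lemma 4.4 handles $\mathsf{Loc}$, and Section 4.1 handles the logical axioms and rules. We obtain a $\Gamma(A)$-proof that the empty theory forces $\chi$, and hence a proof of $\chi$. Each line is processed in polynomial time. $\mathsf{EA}$ verifies the construction by induction on the lines.

This also handles $\Pi^1_1$ sentences of $L_2$. From a proof of $\forall X\,\theta(X)$, obtain a proof of $\theta(A)$ and transform it. Then replace $A$ throughout by a fresh set variable and generalize. The result is a proof in $\mathsf{RCA}_0^*+\Gamma$.

**Part 2.** Uniqueness is $\Pi^1_1$, so only existence remains. Reason in $T$, and let $Y$ be the unique solution of $\theta(A,Y)$. By $\mathsf{Loc}$, $\{Y\}=[e]$ for some $e$. Thus $m\in Y$ iff $[e]\cap\{V:m\notin V\}$ is empty. This is $\Sigma_1(A)$ by compactness. The same holds for $m\notin Y$, so $Y$ is $A$-computable.

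We have extended the given proof to a proof of the $L_1(A)$ sentence "some total $A$-computable characteristic function solves $\theta(A,\cdot)$". Apply Part 1, replace $A$ by a set variable, and use $\Delta^0_1$ comprehension.

**Part 3.** Let $[e]_k$ be the class of $k$-tuples whose join lies in $[e]$. We show by induction that "$\varphi(\vec x,\vec X)$ holds for all $\vec X\in[e]_k$" is equivalent to an $L_1(A)$ formula $\varphi^*(e,\vec x)$.

Compactness handles atoms. Conjunctions and number quantifiers are immediate. The formula $\forall Y\,\psi$ holds throughout $[e]_k$ iff $\psi$ holds throughout $[e]_k\times2^{\mathbb N}$. By $\mathsf{Loc}$, $\neg\psi$ holds throughout $[e]_k$ iff $[e]_k\cap[d]_k=\emptyset$ for every $d$ with $\psi^*(d,\vec x)$. Emptiness is $\Sigma_1(A)$, so the induction is complete.

By $\mathsf{Loc}$ again, $\varphi(\vec x,\vec X)$ is equivalent to $\exists e\,(\vec X\in[e]_k\wedge\varphi^*(e,\vec x))$. ∎

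Together with Lemma 3.1, this proves Theorem 1 for $\mathrm B\Sigma_1$ and for every $\mathrm I\Sigma_n$.

## 5. The higher bounding schemes

Fix $n\ge1$. It remains to treat $\mathrm B\Sigma_{n+1}$. By Section 4, the only new case is the one where $\mathrm I\Sigma_{n+1}(A)$ fails.

Lemmas 5.1–5.3 and Proposition 5.4 are single theorems of $\mathsf{WKL}_0^*$. We use $\Sigma_1$ induction only relative to sets whose jumps exist.

**Lemma 5.1** (standard). *If $\Sigma_1(D)$ induction fails, there are $d\ge1$ and an unbounded $\Delta_0(D)$ set $C$ that has at most $d$ elements below any bound.*

*Proof.* Let $\theta$ be $\Delta_0(D)$, and suppose $\exists y\,\theta(x,y)$ holds at $0$, passes from $x$ to $x+1$, and fails at $d$. Let $\ell(b)$ be the least $x\le d$ with no witness $y<b$. The function $\ell$ is nondecreasing. The number $\ell(b)$ does have a witness, because it is $0$ or its predecessor has one. So $\ell$ is not eventually constant. Put $C=\{b:\ell(b)<\ell(b+1)\}$. ∎

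### 5.1 Minimization

The next lemma adapts the argument of Downey, Hirschfeldt, Miller and Nies [4].

**Lemma 5.2.** *Suppose $B'$ exists and $P$ is a nonempty $\Pi^0_1(B)$ class. There are a nonempty $\Pi^0_1(B')$ class $Q\subseteq P$ and a $B$-computable sequence of positive rationals $w(s)$, with partial sums at most $1$, such that for every $Z\in Q$:*

*(a) $(Z\oplus B)'$ exists and is computable from $Z\oplus B'$.*

*(b) If $v:\mathbb N\to\mathbb Q_{\ge0}$ is $Z\oplus B$-computable and $\sum_s w(s)v(s)$ has bounded partial sums, then there is $c$ with $v(s)\le c$ for unboundedly many $s$.*

*Proof.* Let $P$ be the class of paths through a $B$-computable tree $S$. Let $\Phi_e$ be the $e$-th oracle machine, with outputs read as rationals.

For a binary string $\sigma$ and $e<|\sigma|$, consider the computations $\Phi_e^{\sigma\oplus B}(u)$ with $u\le|\sigma|$ that halt within $|\sigma|$ steps. Let $r_e(\sigma)$ be their largest output in $[0,1]$. Put $r_e(\sigma)=0$ if there is no such output or if $e\ge|\sigma|$. Define

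$$\Omega(\sigma)=\tfrac12\big(1-2^{-|\sigma|}\big)+\sum_e2^{-e-2}r_e(\sigma),\qquad f(s)=\min\{\Omega(\sigma):\sigma\in S,\ |\sigma|=s\}.$$

The function $\Omega$ takes values in $[0,1)$ and increases strictly under proper extension. So $f$ is strictly increasing. Put $w(s)=f(s+1)-f(s)$.

Let $Q$ be the class of paths through

$$\{\sigma\in S:\exists t\ \Omega(\sigma)\le f(t)\}.$$

This is a $B'$-computable tree. It contains a minimizing string of every length, so $Q$ is nonempty.

Fix $Z\in Q$. Each $r_e$ is nondecreasing under extension, and $\Omega(Z{\restriction}s)\ge f(s)$. Hence for all $e$ and all $s\le u$ there is $t$ with

$$r_e(Z{\restriction}u)-r_e(Z{\restriction}s)\le2^{e+2}\big(f(t)-f(s)\big).\tag{4}$$

(a) Given $x$, compute $e$ such that $\Phi_e^{Z\oplus B}$ outputs $1$ if $x\in(Z\oplus B)'$ and diverges otherwise. By $\mathrm I\Sigma_1(B)$, there is a largest $m\le2^{e+2}$ such that $\exists s\ f(s)\ge m2^{-e-2}$. So some $s$ satisfies

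$$\forall t\ \ f(t)-f(s)<2^{-e-2},$$

and $B'$ can find one. By (4), $x\in(Z\oplus B)'$ iff $r_e(Z{\restriction}s)=1$.

(b) After rescaling $v$, assume that $R(u)=\sum_{s<u}w(s)v(s)$ is always at most $1$. Choose $e$ with $\Phi_e^{Z\oplus B}=R$. Then $r_e(Z{\restriction}s)\le R(s)$ for all $s$. Also, for each $u$, we have $r_e(Z{\restriction}u_1)\ge R(u)$ for all large $u_1$. By (4), for all $s\le u$ there is $t$ with

$$R(u)-R(s)\le2^{e+2}\big(f(t)-f(s)\big).$$

Suppose $v\ge2^{e+3}$ from some point $s$ on. Then $R(u)-R(s)\ge2^{e+3}(f(u)-f(s))$ for $u\ge s$. So for every $u>s$ there is $t$ with

$$f(t)-f(s)\ge2\big(f(u)-f(s)\big).$$

Now $\mathrm I\Sigma_1(B)$ gives $\forall m\,\exists t\ \ f(t)-f(s)\ge2^mw(s)$. This contradicts $f<1$. ∎

### 5.2 Weights

A *$B$-weight* is a $B$-computable sequence $\mu=(\mu_s)$ of codes for finitely supported functions from binary strings to $\mathbb Q_{\ge0}$. We require that $\mu_s\le\mu_{s+1}$ pointwise and that each $\mu_s$ has total mass at most $1$.

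For a set $E$ of strings, let $\mu_s(E)$ be its mass. For a function $h$ from strings to $\mathbb N$, put $\mu_s(h)=\sum_\sigma\mu_s(\sigma)h(\sigma)$. Call $h$ *$\mu$-integrable* if the numbers $\mu_s(h)$ are bounded.

**Lemma 5.3.** *Let $B$ and $Q$ be as in Lemma 5.2. For every $B'$-weight $\nu$ there is a $B$-weight $\mu$ such that, for every $Z\in Q$, each $Z\oplus B$-computable $\mu$-integrable function is $\nu$-integrable.*

*Proof.* At stage $s$, run the computations of $\nu_0,\dots,\nu_s$ for $s$ steps, using the stage-$s$ approximation to $B'$ as oracle. Take the longest initial run that converges to a nondecreasing sequence of finitely supported nonnegative functions of mass at most $1$. Let $\lambda_s$ be its last term, or $0$ if the run is empty. The sequence $(\lambda_s)$ is $B$-computable.

For each $t$, we have $\lambda_s\ge\nu_t$ for all large $s$. Indeed, $\mathrm B\Sigma^0_1$ bounds the time and oracle use of the true computations of $\nu_0,\dots,\nu_t$. It also gives a stage by which the approximation to the set $B'$ is correct below that use.

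Put $\mu_u=\sum_{s<u}w(s)\lambda_s$. This is a $B$-weight. Let $h$ be $Z\oplus B$-computable and $\mu$-integrable, and apply Lemma 5.2(b) to $v(s)=\lambda_s(h)$. We get $c$ with $\lambda_s(h)\le c$ for unboundedly many $s$. Hence $\nu_t(h)\le c$ for every $t$. ∎

### 5.3 The Scott set

**Proposition 5.4.** *Suppose $A,A',\dots,A^{(n)}$ exist. Let $D$ have these sets as its first $n+1$ columns and all other columns empty. Suppose $\Sigma_1(D)$ induction fails. Then there is $Z$ with $\mathrm{Mod}(Z)$ such that:*

*(i) The model coded by $Z$ satisfies $\mathrm B\Sigma^0_{n+1}$.*

*(ii) If $U\mathrel{\dot\in}Z$, $\mathrm{Mod}(U)$ and $X\mathrel{\dot\in}U$, then every $\Pi^0_1(X\oplus D)$ class with a member in $Z$ has a member in $U$.*

The point of (ii) is that $D$ is not available in $U$.

*Proof.* **Choice of $Z$.** Let $P_0$ be a nonempty $\Pi^0_1(A)$ class all of whose members satisfy $\mathrm{Mod}$. For each $k<n$ in turn, apply Lemma 5.2 to $B=A^{(k)}$ and $P_k$. This gives a nonempty $\Pi^0_1(A^{(k+1)})$ class $P_{k+1}\subseteq P_k$. Choose $Z\in P_n$.

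By $n$ applications of Lemma 5.2(a), $Z^{(k)}$ exists and is computable from $Z\oplus A^{(k)}$ for each $k\le n$. So $\mathrm B\Sigma_{n+1}(Z)$ holds, which gives (i).

**An $A$-computable weight.** Take $C$ and $d$ from Lemma 5.1. Let $\mu^n_s$ give mass $1/d$ to each string $D{\restriction}a$ with $a\in C$ and $a<s$. This is an $A^{(n)}$-weight. For $k=n-1,\dots,0$, obtain an $A^{(k)}$-weight $\mu^k$ from $\mu^{k+1}$ by Lemma 5.3. Put $\mu=\mu^0$.

Since $Z$ lies in every $P_k$, each $Z$-computable $\mu$-integrable function is $\mu^n$-integrable. Therefore:

> $(\dagger)$ Every $Z$-computable $\mu$-integrable function is bounded on $\{D{\restriction}a:a\in C\}$.

**Short covering lists.** Let $U$ and $X$ be as in (ii). Let $P$ be a $\Pi^0_1(X\oplus D)$ class with a member $Y\mathrel{\dot\in}Z$. There is an $X$-computable relation $R$ on pairs of strings of equal length, closed under simultaneous initial segments, such that

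$$V\in P\iff\forall a\ R(D{\restriction}a,V{\restriction}a).$$

For any set $V$, put $E(V)=\{\sigma:R(\sigma,V{\restriction}|\sigma|)\}$.

Let $K$ be the class of arrays of sets $(Y_{i,j}:i\in\mathbb N,\ j<2^i)$ such that, for all $i$, all $s$ and all finite $F$,

$$\mu_s\Big(E(F)\setminus\bigcup_{j<2^i}E(Y_{i,j})\Big)\le2^{-i}.\tag{5}$$

The class $K$ is $\Pi^0_1(X\oplus A)$, since its definition does not mention $D$.

We claim that $K$ is nonempty. Different values of $i$ involve different rows of the array, and $\mu_s$ is nondecreasing in $s$. So by compactness it suffices to satisfy (5) for fixed $i$ and $s$ and all $F$. Let $l$ bound the lengths of the strings in the support of $\mu_s$. Only subsets of $[0,l)$ matter, so the following search is bounded.

Take the largest $m\le2^i$ for which there are $F_0,\dots,F_{m-1}\subseteq[0,l)$ with

$$\mu_s\Big(\bigcup_{j<m}E(F_j)\Big)\ge m2^{-i}.$$

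No further $E(F)$ can add mass greater than $2^{-i}$. This follows from maximality if $m<2^i$, and from the bound on total mass if $m=2^i$. Padding the list to length $2^i$ gives (5), which proves the claim.

Since $A$ and $X$ belong to $U$, the model $U$ contains an array $(Y_{i,j})\in K$.

**One of the lists meets $P$.** Put

$$N_i=E(Y)\setminus\bigcup_{j<2^i}E(Y_{i,j}),\qquad h(\sigma)=\big|\{i<|\sigma|:\sigma\in N_i\}\big|.$$

The sets $X$ and $Y$ and the array are $Z$-computable, so $h$ is too. Applying (5) to a long enough finite part of $Y$ gives $\mu_s(N_i)\le2^{-i}$. Hence $\mu_s(h)\le2$ for every $s$. By $(\dagger)$, there is $c$ with $h(D{\restriction}a)\le c$ for all $a\in C$.

Suppose that no $Y_{i,j}$ with $i\le c$ lies in $P$. By $\mathrm B\Sigma^0_1$, there is $a_0$ such that $D{\restriction}a\notin E(Y_{i,j})$ for all $a\ge a_0$, all $i\le c$ and all $j<2^i$. Choose $a\in C$ above $a_0$ and $c$. Since $Y\in P$, we have $D{\restriction}a\in E(Y)$. Thus $D{\restriction}a\in N_i$ for every $i\le c$, and $h(D{\restriction}a)\ge c+1$. This is a contradiction.

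So some $Y_{i,j}$ lies in $P$, and it belongs to $U$. ∎

### 5.4 End of the proof of Theorem 1

Take a proof of an $L_1(A)$ sentence $\chi(A)$ in $\mathsf{WKL}_0^*+\mathrm B\Sigma_{n+1}+\mathsf{El}$. By Lemma 3.1, we may assume that it uses only $\mathsf{El}_1$.

Let $D$ be a new predicate. Let $J(D)$ be the $L_1(D)$ sentence saying that $(D)_{k+1}=((D)_k)'$ for $k<n$, that all columns after the $n$-th are empty, and that $\Sigma_1(D)$ induction fails.

Work in $\mathsf{WKL}_0^*+\mathsf{Loc}$ **with $D$ as the distinguished predicate**, and assume $J(D)$. Put $A=(D)_0$ and take $Z$ from Proposition 5.4. The model coded by $Z$ contains $A$ and satisfies $\mathsf{WKL}_0^*+\mathrm B\Sigma_{n+1}$.

It also satisfies each instance of $\mathsf{El}_1$, feasibly. Suppose $U,Y\mathrel{\dot\in}Z$, $\mathrm{Mod}(U)$, $X\mathrel{\dot\in}U$ and $\psi(\vec x,X,Y)$, with $\psi$ arithmetical. By $\mathsf{Loc}$, the set $X\oplus Y$ lies in a $\Pi^0_1(D)$ class throughout which $\psi$ holds. The section of this class at $X$ is a $\Pi^0_1(X\oplus D)$ class containing $Y$. By Proposition 5.4(ii), it has a member in $U$, as required.

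Relativize the given proof to $Z$. Since $\chi$ has no set quantifiers, we obtain a proof of

$$J(D)\to\chi((D)_0)$$

in $\mathsf{WKL}_0^*+\mathsf{Loc}$. Theorem 2(1) converts it into a proof in $\mathrm B\Sigma_1(D)$.

Now substitute for $D$ its fixed definition from the jumps of $A$. By the facts on jumps in Section 2, $\mathrm B\Sigma_{n+1}(A)$ proves the substituted axioms of $\mathrm B\Sigma_1(D)$. It also proves that failure of $\mathrm I\Sigma_{n+1}(A)$ implies $J(D)$. So we obtain a $\mathrm B\Sigma_{n+1}(A)$-proof of

$$\neg\mathrm I\Sigma_{n+1}(A)\to\chi(A).$$

On the other hand, $\mathrm I\Sigma_{n+1}$ implies $\mathrm B\Sigma_{n+1}$. So the induction case of Theorem 1, already proved, converts the original proof into a proof of

$$\mathrm I\Sigma_{n+1}(A)\to\chi(A).$$

Combining the two proves Part 1. Part 2 follows from Lemma 3.1 by the substitution used in Section 4.4.

The whole construction composes a fixed number of polynomial-time transformations and inserts finitely many fixed proofs. Each transformation is verified in $\mathsf{EA}$, so their composite is too. ∎

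## 6. The listing forcing does not preserve bounding

A condition in Pakhomov's *listing forcing* specifies the first $a$ columns of a generic set $X$, using sets of the ground model. Conditions are ordered by end-extension. Problem 5.16 of [9] asks whether $\mathsf{RCA}_0^*$ or $\mathsf{WKL}_0^*$ proves that every instance of $\mathrm B\Sigma_1(X)$ is forced. The obstruction is the one familiar from Cohen forcing; compare [5, §3].

**Proposition 6.1.** *Neither theory proves this.*

*Proof.* Take a countable model of $\mathrm B\Sigma_1+\exp+\neg\mathrm I\Sigma_1$, and expand it to a countable model of $\mathsf{WKL}_0^*$ by [13]. Take $C$ and $d$ from Lemma 5.1 with $D=\emptyset$. Let $\theta(x,a)$ be the bounded formula "$a\in C$ and $x$ is the least element of $(X)_a$".

Since $C$ is unbounded, for each $x\le d$ every condition can be extended to place $\{x\}$ in a column indexed by $C$. So every generic $X$ satisfies $\forall x\le d\ \exists a\ \theta(x,a)$.

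Suppose the witnesses could be bounded by some $b$. The first $b$ columns of $X$ are specified by a single condition. So the ground model contains an injection of $[0,d]$ into $C\cap[0,b)$, contradicting the finite pigeonhole principle. This instance of $\mathrm B\Sigma_1(X)$ therefore fails in every generic extension. Forced sentences hold in all generic extensions [9, Lemma 5.12], so it is not forced. ∎
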